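# Maurer–Cartan forms and congruence of submanifolds for Lie pseudo-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaldsson proved that the Maurer–Cartan forms of a Lie pseudo-group determine sections of its jet groupoids up to congruence. We treat sections defined only over a submanifold, which is the case needed for non-horizontal actions. For every regular analytic pseudo-group the theorem extends to non-characteristic submanifolds of any dimension, and it has a converse. We then classify the pseudo-groups, transitive or not, for which it holds over *all* submanifolds, both in the analytic and in the smooth category. For transitive pseudo-groups we also obtain the smooth classification when the forms of all orders are used at once.

## 1. Introduction

Cartan's method of moving frames rests on one fact: two maps into a Lie group differ locally by a translation exactly when they pull back the Maurer–Cartan forms in the same way [9]. Nothing is assumed about the dimension or position of the maps.

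Olver and Pohjanpelto [15] constructed Maurer–Cartan forms $\mu^i_K$ on the jet groupoids $\mathcal G_p$ of a Lie pseudo-group $\mathcal G$ acting on an $n$-manifold $\mathcal X$. Arnaldsson [1] proved the corresponding congruence theorem for sections of $\mathcal G_p$ over open subsets of $\mathcal X$, which suffices for horizontal actions.

A moving frame along a submanifold $N\subset\mathcal X$, however, is a section over $N$ only. In the sequel [2], Arnaldsson reduced this case to an extension property, called vertical integrability. He verified it for quasi-horizontal pseudo-groups, whose determining equations can be solved for all top order derivatives transverse to $N$. Cauchy problems in such a solved form are also studied in [3], and [16] proves convergence of normal forms under a related reducibility hypothesis. The solved form is unavailable, for instance, for the volume-preserving and symplectic pseudo-groups.

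We ask how far Cartan's theorem really extends. Let $\sigma,\tau$ be the source and target maps, and put $R_\varphi g=g\cdot(j^p\varphi)^{-1}$. Call a germ $s:(S,0)\to\mathcal G_p$ a *partial section* if $\sigma\circ s$ is an immersion. Its *direction* is the image of $d(\sigma\circ s)_0$. The *congruence principle* holds for $s$ if every germ $\bar s:(S,0)\to\mathcal G_p$ with
$$
\tau\circ\bar s=\tau\circ s,\qquad \bar s^*\mu^i_K=s^*\mu^i_K\quad(|K|<p) \tag{1.1}
$$
equals $R_\varphi s$ for some $\varphi\in\mathcal G$. Here $s,\bar s,\varphi$ are either all analytic or all smooth ($C^\infty$). The theorem of [1] is the case $\dim S=n$.

The answer involves five model algebras of vector fields. Write $(z,y)\in\mathbb R^{n-r}\times\mathbb R^r$.

- **(I)** All fields $b(z,y)\partial_y$, where $0\le r\le n$.
- **(II)** Divergence-free fields on $\mathbb R^n$, $n\ge2$.
- **(III)** Hamiltonian fields on $\mathbb R^n$, $n$ even.
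- **(IV)** Holomorphic fields on $\mathbb C=\mathbb R^2$.
- **(V)** Fields $b(z,y)\partial_y$ that are contact fields of $\mathbb R^r$ for each $z$, where $r\ge3$ is odd.

We say that $\mathcal G$ has one of these *types* if, in analytic coordinates near each point, its infinitesimal generators contain the model and have the same symbols in all large degrees. Thus $\mathcal G$ is a finite-dimensional extension of the model. Type (I) with $r=0$ means finite type.

**Theorem.** *Let $\mathcal G$ be a regular analytic Lie pseudo-group on a connected manifold, with determining equations involutive at order $q$.*

1. *The congruence principle holds in $\mathcal G_p$, $q\le p<\infty$, for every analytic partial section with non-characteristic direction. In each dimension the generic direction is non-characteristic.*
2. *It holds for all analytic partial sections and all finite $p\ge q$ if and only if $\mathcal G$ has type (I), (II), (III) or (IV).*
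3. *It holds for all smooth partial sections and all finite $p\ge q$ if and only if $\mathcal G$ has type (I), (II) or (III).*
4. *If $\mathcal G$ is transitive, it holds for all smooth partial sections of $\mathcal G_\infty$ if and only if $\mathcal G$ has type (I), (II), (III) or (V).*

*Outside the lists in 2 and 3, the principle fails for every sufficiently large $p$.*

Part 1 is an application of the Cartan–Kähler theorem, and the smooth sufficiency statements use the classical arguments of Moser [14] and Gray [8]. The main work lies in the converses. Parts 1–3 need neither transitivity nor freeness. We do not settle part 4 for intransitive pseudo-groups.

Section 2 shows the basic obstruction in an example, and Section 3 collects the background. The four parts are proved in Section 4, as Theorems 4.2, 4.9 and 4.11. Section 5 applies them to some familiar pseudo-groups.

## 2. A pair of non-congruent curves

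Consider the pseudo-group
$$X=f(x),\qquad Y=f'(x)y+g(x),$$
one of the examples in [1]. For $t\neq0$ let $s(t)$ be the $p$-jet at $(t^2,t)$ of
$$(x,y)\mapsto\big(x,\ y+\operatorname{sgn}(t)\,x^{p+1/2}\big).$$
Its entries are polynomials in $t$, so $s$ extends to an analytic partial section through $t=0$. Let $\bar s(t)$ be the identity jet at $\tau(s(t))$.

Both curves annihilate all contact forms, so (1.1) holds. A congruence would send $(t^2,t)$ to $(t^2,t+t^{2p+1})$. This forces $f(x)=x$ for $x\ge0$ and then $g(t^2)=t^{2p+1}$, which is impossible.

Using all orders does not help in the smooth category. Take the infinite jet of $(x,y+e^{-1/x})$ for $t>0$ and the identity jet for $t\le0$. The same contradiction follows.

## 3. Pseudo-groups

### 3.1 Basic objects

Throughout, $\mathcal X$ is connected and $\mathcal G$ is analytic and regular, as in [1]. Fix $q\ge1$ such that $\mathcal G_q$ is an involutive determining system. We use regularity only in orders $k\ge q$. There $\mathcal G_k$ is an analytic Lie groupoid with symbol of constant dimension, its prolongation $\mathcal G_{k+1}$ is an affine bundle over it, and each of its points is the jet of an analytic element of $\mathcal G$. A *smooth element* is a smooth solution of $\mathcal G_q$. We write $\mathbf 1$ for the identity section.

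Let $\mathfrak g$ be the sheaf of analytic infinitesimal generators and $A_k$ the set of their $k$-jets. For $k\ge q$ this is the Lie algebroid of $\mathcal G_k$, so every point of $\mathcal G_k$ near $\mathbf 1_x$ is the jet of the time-one flow of a small generator. Hence a smooth element with $j^k_x\varphi=\mathbf 1_x$ preserves, near $x$, every structure of order at most $k$ that $\mathfrak g$ preserves.

Fix $x$ and put $T=T_x\mathcal X$. We regard $S^kT^*\otimes T$ as the homogeneous vector fields of degree $k$ on $T$. For $k\ge0$, the *symbol* $g_k\subset S^kT^*\otimes T$ consists of the terms of degree $k$ of generators having no terms of lower degree at $x$. Clearly $[g_i,g_j]\subset g_{i+j-1}$. For $k\ge q$,
$$g_{k+1}=\{v:\ \partial_ev\in g_k\text{ for all }e\in T\}.$$
For a subspace $F\subset T$ put $g_k^F=\{v\in g_k:\partial_ev=0\text{ for all }e\in F\}$.

The Maurer–Cartan forms are the right-invariant forms that agree with the standard contact forms along $\mathbf 1$. On the velocity of a curve $j^p_{x(t)}\varphi_t$ they therefore take the values
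$$
\mu^i_K=\partial^K\big(\dot\varphi_t\circ\varphi_t^{-1}\big)^i\quad\text{at }\varphi_t(x(t)),\qquad |K|<p. \tag{3.1}
$$
A map into $\mathcal G_p$ is *integral* if it annihilates these forms.

### 3.2 Non-characteristic flags

**Definition 3.1.** A flag $0=E_0\subset\dots\subset E_d\subset T$, with $E_j=E_{j-1}\oplus\mathbb Re_j$, is *non-characteristic* if the maps
$$
\partial_{e_j}:g_{k+1}^{E_{j-1}}\longrightarrow g_k^{E_{j-1}},\qquad 1\le j\le d, \tag{3.2}
$$
are onto for all large $k$. A subspace is non-characteristic if it is the last member of such a flag.

Involutivity says that, for a generic complete flag, (3.2) is onto for all $k\ge q$. So generic subspaces are non-characteristic, and so is $T$.

**Lemma 3.2.** *For a non-characteristic flag, (3.2) is onto for every $k\ge q$, and the flag extends to a complete non-characteristic flag. For any flag and any $j$, if (3.2) fails to be onto for infinitely many $k$, then it fails for all large $k$.*

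*Proof.* Put $M_k=g_k^*$ for $k\ge q$ and $M_k=(S^kT^*\otimes T)^*$ for $0\le k<q$. The transposes of the $\partial_e$ make $M=\bigoplus M_k$ a graded module over the symmetric algebra of $T$, generated by $M_0$. Let $Z_j$ be the kernel of $e_j$ on $M/E_{j-1}M$. In degree $k\ge q$ it is dual to the cokernel of (3.2). Since $Z_j$ is finitely generated, the last assertion follows.

We use [7, Prop. 20.20]: if a linear form $e$ has kernel $Z$ of finite length on a finitely generated graded module $M$, then the Castelnuovo–Mumford regularities satisfy
$$\operatorname{reg}M=\max(\operatorname{reg}Z,\ \operatorname{reg}M/eM).$$
Here $\operatorname{reg}Z$ is the top degree of $Z$. Applied along a generic complete flag, this gives $\operatorname{reg}M<q$. Applied along any non-characteristic flag, it then shows that each $Z_j$ vanishes in degrees $\ge q$.

To extend the flag, choose $e_{d+1}$ outside $E_d$ and outside the associated primes of $M/E_dM$ other than the irrelevant ideal. ∎

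If $g_k^E=0$ for large $k$, then $M/EM$ has finite length, and the successive choices in the last step can be made inside $E$. Such an $E$ is therefore non-characteristic. This covers the solved form used in [2].

### 3.3 Primitive algebras

Spaces of formal vector fields carry their usual linearly compact topology. Continuous linear maps send closed subspaces to closed subspaces and commute with decreasing intersections of these.

If $\mathcal G$ is transitive, let $L$ be its algebra of formal generators at $x$ and $L_0$ the isotropy subalgebra. Subalgebras containing $L_0$ correspond to germs of $\mathfrak g$-invariant analytic foliations [18]. We need two further classical facts.

**(P1)** ([5, 13, 17, 18]) Let $P$ be an infinite-dimensional closed transitive algebra of real formal vector fields whose isotropy subalgebra is maximal. Then either $P$ preserves a complex structure, or in suitable coordinates $P'\subset P\subset\widetilde P$. Here $P'$ is the algebra of all, of divergence-free, of Hamiltonian, or of contact fields. The algebra $\widetilde P$ is $P'$, enlarged by the Euler field in the second and third cases. If $P$ comes from an analytic Lie pseudo-group, the complex structure or the coordinates can be taken analytic.

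**(P2)** ([10, 11]) The algebra $P'$ and its complexification have no proper nonzero closed ideals. The adjoint action identifies $\widetilde P$ with the algebra of continuous derivations of $P'$.

By (P2) and Schur's lemma for the countable-dimensional dual, the continuous endomorphisms of the $P'$-module $P'$ are real scalars. So, for $\dim V<\infty$, every closed submodule of $V\otimes P'$ has the form $V'\otimes P'$.

## 4. Equivalence of partial sections

### 4.1 Partial sections of $\mathcal G_p$

The following reduction is essentially in [1, 2]. It expresses the multiplicativity of the Cartan form; see [6].

**Lemma 4.1.** *Let $\tau\circ s=\tau\circ\bar s$ and put $a=\bar s^{-1}\cdot s$. Then (1.1) holds if and only if $a$ is integral. Consequently, the principle holds for a partial section over $N=\sigma(s(S))$ if and only if every germ of an integral section $a:N\to\mathcal G_p$ extends, that is, equals $j^p\varphi|_N$ for some $\varphi\in\mathcal G$.*

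*Proof.* Along a curve in $S$, represent $\bar s$ and $a$ by families of local diffeomorphisms $\bar\varphi_t$ and $\chi_t$. Then $\varphi_t=\bar\varphi_t\circ\chi_t$ represents $s$, and
$$\dot\varphi_t\circ\varphi_t^{-1}=\dot{\bar\varphi}_t\circ\bar\varphi_t^{-1}+(\bar\varphi_t)_*(\dot\chi_t\circ\chi_t^{-1}).$$
Push-forward is invertible on $(p-1)$-jets of vector fields, so (3.1) gives the first claim. For the second, note that $R_\varphi s=\bar s$ means $a=j^p\varphi\circ\sigma\circ s$, and that every $a$ arises from $\bar s=s\cdot a^{-1}$. ∎

Composing on the left with an analytic element, we may assume that $a(x)=\mathbf 1_x$ to any given finite order.

**Theorem 4.2.** *For a flag $E_0\subset\dots\subset E_d$ at $x$, the following are equivalent.*

*(a) The flag is non-characteristic.*

*(b) For every finite $p\ge q$, the principle holds for all analytic partial sections of $\mathcal G_p$ whose direction is one of the $E_j$.*

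*(c) The statement in (b) holds for infinitely many $p$.*

*If (a) fails, then for each large $p$ there is an analytic integral section of $\mathcal G_p$ with no smooth extension.*

*Proof.* We first describe the contact system on $\mathcal G_p$. Its distribution has constant rank and equals $T\oplus g_p$ at $\mathbf 1_x$, where $T$ is tangent to $\mathbf 1$. The differentials of the contact forms vanish on $e+v$, $e'+v'$ exactly when $\partial_ev'=\partial_{e'}v$.

The integral $n$-planes transverse to the fibres form the manifold $\mathcal G_{p+1}$. At $\mathbf 1_x$ they are the graphs
$$T_w=\{e+\partial_ew:e\in T\},\qquad w\in g_{p+1}.$$
The subspace of $T_w$ lying over $F\subset T$ has polar space $T_w\oplus g_p^F$.

For a complete non-characteristic flag, Lemma 3.2 gives
$$\dim g_{p+1}=\sum_{j=0}^{n-1}\dim g_p^{E_j}.$$
This is equality in Cartan's test [4, Ch. III, Thm. 1.11]. So the lift of each $E_j$, $j<n$, to any $T_w$ is Kähler-regular. By the Cartan–Kähler theorem [4, Ch. III, Thm. 2.2], an analytic integral manifold tangent to such a lift lies in one of dimension $j+1$. The tangent space of the latter can be any integral $(j+1)$-plane containing the lift.

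(a)⇒(b). It suffices to treat $E_d$. Let $a$ be an analytic integral section with direction $E_d$ and $a(x)=\mathbf 1_x$. Its tangent space is the graph of a map $u:E_d\to g_p$ with $\partial_eu(e')=\partial_{e'}u(e)$.

If $u$ vanishes on $E_{j-1}$, then $u(e_j)\in g_p^{E_{j-1}}$. Hence $u(e_j)=\partial_{e_j}w_j$ with $w_j\in g_{p+1}^{E_{j-1}}$, and subtracting $e\mapsto\partial_ew_j$ makes $u$ vanish on $E_j$. By induction, the tangent space of $a$ lies in some $T_w$.

Complete the flag and apply Cartan–Kähler $n-d$ times. We obtain an integral $n$-manifold that contains $a(N)$ and is tangent to $T_w$. It is the graph of $j^p\varphi$ for some $\varphi\in\mathcal G$.

(b)⇒(c) is trivial.

(c)⇒(a). Suppose (a) fails, and let $j$ be the first index at which it does. By Lemma 3.2, for every large $p$ there is
$$v\in g_p^{E_{j-1}}\setminus\partial_{e_j}g_{p+1}^{E_{j-1}}.$$
The flag up to $E_{j-1}$ has a non-characteristic completion, so $E_{j-1}\subset T_0$ is Kähler-regular. Restrict $\mathbf 1$ to an analytic submanifold tangent to $E_{j-1}$, and enlarge it to an integral manifold tangent to $E_{j-1}\oplus\mathbb R(e_j+v)$.

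This is an integral section with direction $E_j$. If it had a smooth extension, its tangent space would lie in some $T_w$. Then $w\in g_{p+1}^{E_{j-1}}$ and $\partial_{e_j}w=v$, a contradiction. ∎

This removes horizontality from the congruence problem in $\mathcal X$.

**Corollary 4.3.** *Let $N\subset\mathcal X$ be analytic, with $T_xN$ non-characteristic. An analytic germ $f:(N,x)\to\mathcal X$ is the restriction of an element of $\mathcal G$ if and only if the inclusion of $N$ and $f$ have analytic $\sigma$-lifts $s,\bar s:N\to\mathcal G_q$ satisfying (1.1).*

*Proof.* If $f=\varphi|_N$, take $s=\mathbf 1|_N$ and $\bar s=R_\varphi s$. The converse is Theorem 4.2. ∎

**Remark 4.4.** The immersion condition on $\sigma\circ s$ cannot simply be dropped. If $g_p\ne0$, take an embedded curve $s$ of $p$-jets at $x$ that agree with $\mathbf 1_x$ to order $p-1$, and put $\bar s(t)=s(2t)$. Then (1.1) holds, but $a$ is non-constant over a single point.

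Constant rank can be allowed at the cost of one order. If $s,\bar s$ map into $\mathcal G_{p+1}$ and $\sigma\circ s$ has constant rank, integrality makes the order $p$ truncation of $a$ constant on the fibres of $\sigma\circ s$. It descends to an integral section, so our positive results apply to the truncations of $s$ and $\bar s$.

### 4.2 Symbols without characteristic flags

**Lemma 4.5.** *Every flag at $x$ is non-characteristic if and only if the $g_k$, $k\ge q$, are the symbols of one of the models (I)–(IV).*

*Proof.* We first check the models. Let $e\notin F$. In (I) and (III), integrate the field or its Hamiltonian in the direction $e$. In (IV), $\partial_e$ is bijective and $g_k^F=0$ for $F\ne0$.

In (II), integrate $v\in g_k^F$ to a field $w$ that is constant along $F$. Then $\operatorname{div}w$ is constant along $F'=F+\mathbb Re$. If $F'=T$, it is zero. Otherwise subtract from $w$ a field that is constant along $F'$ and has the same divergence.

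Now suppose every flag is non-characteristic.

*A graded algebra.* Put $h_j=g_j$ for $j\ge q$. For $j<q$ let $h_j$ be spanned by the derivatives of order $q-j$ of elements of $g_q$. Since derivatives commute, Lemma 3.2 gives
$$
\partial_eh_{j+1}=h_j\qquad(j\ge0,\ e\ne0). \tag{4.1}
$$
We claim that $[h_i,h_j]\subset h_{i+j-1}$. This holds for $i,j\ge q$. The identity $[\partial_eu,v]=\partial_e[u,v]-[u,\partial_ev]$ extends it to $i+j\ge2q$, by downward induction on $\min(i,j)$.

For general $u\in h_i$ and $v\in h_j$, choose $v_m\in h_{j+m}$ with $v_0=v$ and $\partial_ev_{m+1}=v_m$. Then
$$[u,v]=\partial_e\sum_{m=0}^{i}(-1)^m[\partial_e^mu,v_{m+1}],$$
and downward induction on $i+j$ proves the claim. So $h=\bigoplus h_j$ is a Lie algebra.

Put $W=h_0$. Then $h_j\subset S^jT^*\otimes W$. If $W=0$ we have (I) with $r=0$, so assume $W\ne0$. By (4.1), $h_1e=W$ for every $e\neq0$. In particular, $h_1$ acts irreducibly on $W$.

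*Characteristic covectors.* For a complex covector $\zeta\ne0$ let
$$\Lambda(\zeta)=\{w\in T_{\mathbb C}:\zeta^k\otimes w\in g_k\otimes\mathbb C\}.$$
This is independent of $k\ge q$, and $\zeta\otimes\Lambda(\zeta)\subset h_1\otimes\mathbb C$.

By (3.2), for large $k$ the function $\dim g_k^F$ is the $(\dim F)$-th difference of $\dim g_k$. It therefore depends only on $\dim F$. Taking hyperplanes, we see that $\dim\Lambda(\xi)$ has the same value $\rho$ for all real $\xi\ne0$.

*Case 1: $\rho>0$ and $W\ne T$.* Choose a real $\xi\ne0$ vanishing on $W$. For $B\in h_1$ we have $[B,\xi^k\otimes w]=-\xi^k\otimes Bw$. So the real part of $\Lambda(\xi)$ is a nonzero $h_1$-invariant subspace of $W$, and $\rho=\dim W$. Thus $g_k$ contains $\eta^k\otimes W$ for every real $\eta$, whence $g_k=S^kT^*\otimes W$. This is (I).

*Case 2: $\rho>0$ and $W=T$.* The algebra $h_1$ is irreducible and contains a real matrix of rank one. It therefore preserves neither a contact hyperplane nor a complex structure. By (P1) for the completion of $h$, and by (4.1), $h$ is the algebra of all, of divergence-free, or of Hamiltonian polynomial fields.

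*Case 3: $\rho=0$.* Let $\Xi=\{0\}\cup\{\zeta:\Lambda(\zeta)\ne0\}$. This cone is the support of $M\otimes\mathbb C$, so its dimension exceeds the degree of the Hilbert polynomial $\dim g_k$ by one. It contains some $\zeta\ne0$, but no nonzero real covector.

The real kernel $F$ of $\zeta$ thus has dimension $n-2$, and $g_k^F\ne0$ for all $k\ge q$. So the $(n-2)$-th difference of $\dim g_k$ is nonzero, and $\Xi$ has an irreducible component $\Xi_1$ of dimension $n-1$.

Take $0\ne\zeta\in\Xi_1$ and $0\ne w\in\Lambda(\zeta)$. The one-parameter group generated by $\zeta\otimes w\in h_1\otimes\mathbb C$ preserves $g_q\otimes\mathbb C$, hence $\Xi_1$. It moves each covector $\eta$ with $\eta(w)\ne0$ along the line $\eta+\mathbb C\zeta$. So either $\Xi_1=w^\perp$, or $\Xi_1+\mathbb C\zeta=\Xi_1$.

If the second alternative holds for every $\zeta\in\Xi_1$, then $\Xi_1$ is linear. Hence $\Xi_1$ is a hyperplane in all cases. It contains no nonzero real covector, so $n=2$.

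Now $h_1$ preserves $\Xi_1=\mathbb C\zeta$, so it is complex linear in the coordinate $\zeta$. Thus each $h_k$ consists of holomorphic fields. For $k\ge q$ its complexification contains $\zeta^k\otimes w$ and the conjugate element, so $\dim h_k=2$. This is (IV). ∎

**Lemma 4.6.** *If every flag at every point is non-characteristic, then $\mathcal G$ has one of the types (I)–(IV).*

*Proof.* For the four models, $\dim g_k$ equals
$$r\tbinom{n+k-1}{k},\qquad (n-1)\tbinom{n+k-1}{k}+\tbinom{n+k-2}{k},\qquad \tbinom{n+k}{k+1},\qquad 2.$$
These functions distinguish the models, except that (II) and (III) coincide for $n=2$. So the model in Lemma 4.5 is the same at all points.

Let $U$ be the dense open set on which all $A_j$, $j<q$, have locally constant rank. There $A_j$ is cut out by linear differential equations of order $j$ satisfied by $\mathfrak g$. Differentiating them gives $\partial_eg_{j+1}\subset g_j$. Hence $h_j\subset g_j$ on $U$ for all $j\ge0$.

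*Model (I).* We may assume $r>0$. The spaces $W$ form an invariant analytic distribution. At a point of $U$, some generator vanishes and has as linear part a projection onto $W$. Its flow scales $W$ and fixes $T/W$. The invariant bracket map $\Lambda^2W\to T/W$ therefore vanishes on $U$, and by continuity everywhere.

Choose coordinates in which $W$ is spanned by the $\partial_y$. Every generator then has the form $f(z)\partial_z+b(z,y)\partial_y$. At each point $\dim A_k=\dim J^kW+O(1)$, while the $k$-jets of $f$ fill a space of dimension $O(k^{n-1})$. So $A_k\cap J^kW$ has codimension $O(k^{n-1})$ in $J^kW$.

Suppose that some scalar linear determining equation $Q$ restricts to a nonzero operator on sections of $W$. Choose a point where the principal symbol of this restriction is nonzero. There the $\partial^KQ$, $|K|\le k-q$, impose $\binom{n+k-q}{n}$ independent conditions on $J^kW$. This contradicts the codimension bound. Hence $\mathfrak g$ contains all sections of $W$.

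*Models (II)–(IV).* We first prove transitivity at an arbitrary point $x$. Let $\Omega$ be the constant volume form, symplectic form or complex structure on $T$ preserved by $h$. For $v\in g_j$ and $u\in h_k$ with $k>q$, we have $[u,v]\in h$. Hence $\mathcal L_u\mathcal L_v\Omega=0$.

At any nonzero point of $T$, sums of such $u$ realize every 1-jet of $h$. To see this, multiply a potential (an $(n-2)$-form, a Hamiltonian, or a holomorphic coefficient) by a polynomial that vanishes to high order at $0$ and equals $1$ to high order at the point.

So $\mathcal L_v\Omega$ is $h$-invariant. In (II) and (III) it is then a constant multiple of $\Omega$. In (IV) it both commutes and anticommutes with $\Omega$, so it is zero. Thus $\bigoplus g_j\subset\widetilde h$, where $\widetilde h$ is spanned by $h$ and the Euler field.

The sum $\sum_{j\le q}\dim g_j$ is the constant rank of $A_q$. Evaluating on $U$ shows that it is at least $\sum_{j\le q}\dim h_j$. So $\bigoplus g_j$ has codimension at most one in $\widetilde h$. If $g_0\ne T$, then $g_0$ is a hyperplane preserved by $g_1=\widetilde h_1$. This contradicts irreducibility, as $n\ge2$.

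Therefore $\mathcal G$ is transitive, $U=\mathcal X$, and $g_1\supset h_1$ is irreducible. Now (P1) and a comparison of symbols give the required coordinates. ∎

### 4.3 Classification in finite order

Suppose $\mathcal G$ has one of the five types. The symbols of $\mathfrak g$ and of the model then agree for all $k\ge q$, since $g_k=\partial_eg_{k+1}$ for generic $e$. Let $\mathcal V$ be the pseudo-group of the model, consisting respectively of the maps that fix $z$, preserve volume, are symplectic, are holomorphic, or fix $z$ and are contact in $y$.

**Lemma 4.7.** *Let $q\le p\le\infty$. A smooth integral germ $a:(S,0)\to\mathcal G_p$, with $a(0)$ equal to $\mathbf 1_x$ to order $q$, takes its values in $\mathcal V_p$.*

*Proof.* Near $\mathbf 1_x$ we have $\mathcal V_q\subset\mathcal G_q$. The contact distributions of both manifolds have rank $n+\dim g_q$. So that of $\mathcal G_q$ is tangent to $\mathcal V_q$ along $\mathcal V_q$. By uniqueness for ordinary differential equations, an integral curve starting in $\mathcal V_q$ stays in it.

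Over these points of $\mathcal V_q$, the higher prolongations of $\mathcal V$ and $\mathcal G$ coincide, because their successive fibres are nested affine spaces of equal dimension. ∎

**Lemma 4.8.** *The principle holds for all smooth partial sections in types (I)–(III) when $q\le p\le\infty$, and in type (V) when $p=\infty$. In type (IV) it fails for every $p\geq q$.*

*Proof.* By Lemmas 4.1 and 4.7, we must extend an integral section $a:N\to\mathcal V_p$. Choose source coordinates $(t,\nu)$ with $N=\{\nu=0\}$. Integrality says that all entries of $a$ are $t$-derivatives of the entries representing pure $\nu$-derivatives. A Taylor polynomial in $\nu$, or Borel's lemma if $p=\infty$, gives a local diffeomorphism $\psi$ with $j^p\psi|_N=a$. In types (I) and (V) we take its $z$-component to be $z$. This settles (I).

In types (II) and (III), let $\Omega$ be the invariant form. The closed form $\psi^*\Omega-\Omega$ is $O(|\nu|^p)$. The radial homotopy in $\nu$ writes it as $d\beta$ with $\beta=O(|\nu|^{p+1})$. Define $v_\lambda$ by
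$$\iota_{v_\lambda}(\Omega+\lambda\,d\beta)=-\beta,\qquad 0\le\lambda\le1.$$
Its time-one flow $\chi$ has identity $p$-jet along $N$ and satisfies $\chi^*\psi^*\Omega=\Omega$. So $\psi\circ\chi$ extends $a$.

In type (V), let $\theta$ be the fibrewise contact form. A suitable multiple $\theta_1$ of $\psi^*\theta$ agrees with $\theta$ to infinite order along $N$. Put $\theta_\lambda=\theta+\lambda(\theta_1-\theta)$. Gray's fibrewise field $v_\lambda\in\ker\theta_\lambda$ is defined by $\iota_{v_\lambda}d\theta_\lambda=\theta-\theta_1$ on $\ker\theta_\lambda$. It is flat along $N$, and its flow corrects $\psi$ in the same way.

In type (IV), let $f$ be a smooth non-analytic germ on $\mathbb R$ with $f(t)-t$ flat at $0$. Its derivatives define an integral section of holomorphic jets over $\mathbb R\subset\mathbb C$. By Lemma 4.7, an extension would be holomorphic, which is impossible. ∎

**Theorem 4.9.** *The following are equivalent.*

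*(a) The principle holds for all analytic partial sections of $\mathcal G_p$, for every finite $p\ge q$.*

*(b) It does so for infinitely many $p$.*

*(c) $\mathcal G$ has type (I), (II), (III) or (IV).*

*The same equivalence holds for smooth partial sections, with (IV) removed.*

*Proof.* In either category, (b) and Theorem 4.2 imply that every flag is non-characteristic. Lemma 4.6 then gives (c), and Lemma 4.8 excludes (IV) in the smooth case. Conversely, (c) implies (a) by Lemma 4.5 and Theorem 4.2 in the analytic case, and by Lemma 4.8 in the smooth case. ∎

### 4.4 Partial sections of $\mathcal G_\infty$

In this subsection $\mathcal G$ is transitive. A map into $\mathcal G_\infty$ is smooth if all its truncations are smooth on one common domain. We begin with a general form of the construction in Section 2.

**Lemma 4.10.** *Suppose every smooth integral section of $\mathcal G_\infty$ extends. Let $(z,y)$ be coordinates centred at $x$, with at least one $y$. Let $\Psi$ be a finite list of jet coordinates containing a coordinate $\Phi$ of order $q$ whose differential does not vanish on $g_q$.*

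*Then there is a smooth element $\varphi$ with $j_x^\infty\varphi=\mathbf 1_x$ and the following property. Arbitrarily near $x$ there are two points with the same $z$ such that $\Psi(j^\infty\varphi)=\Psi(\mathbf 1)$ holds at one and fails at the other.*

*Proof.* Let $\gamma$ be the trajectory through $x$ of a generator with generic value at $x$. By invariance, $\partial_{\dot\gamma}:g_{k+1}\to g_k$ is onto along $\gamma$ for all $k\ge q$.

On $\mathcal G_q|_\gamma$, near $\mathbf 1_x$, choose vector fields $Y,Y'$ in the contact distribution as follows. The field $Y'$ is vertical, with $Y'\Phi=1$. The field $Y$ covers $\dot\gamma$, is tangent to $\mathbf 1$, and satisfies $Y\Phi=0$.

Put $\kappa(t)=e^{-1/t}$ for $t>0$ and $\kappa(t)=0$ otherwise. The trajectory $a_q$ of $Y+\kappa'(t)Y'$ through $\mathbf 1_x$ is integral. It equals $\mathbf 1$ for $t\le0$ and satisfies $\Phi(a_q)=\Phi(\mathbf 1)+\kappa$.

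Lifting an integral curve from $\mathcal G_k$ to $\mathcal G_{k+1}$ is a pointwise affine equation with surjective linear part $\partial_{\dot\gamma}$. Choose the solution whose top order coordinates have least norm. It is smooth on the same interval and equals $\mathbf 1$ for $t\le0$. We obtain an integral section of $\mathcal G_\infty$ over $\gamma$. Let $\varphi_1$ extend it.

If $\varphi_1$ has the required property, we are done. Otherwise put $c(t)=(z(\gamma(t^2)),\,ty_0)$ with $y_0\ne0$. For small $t>0$, the equality $\Psi(j^\infty\varphi_1)=\Psi(\mathbf 1)$ fails at $\gamma(t^2)$, hence also at $c(t)$.

The section over $c$ equal to $j^\infty\varphi_1$ for $t\ge0$ and to $\mathbf 1$ for $t\le0$ is smooth and integral. Its extension has the required property at the points $c(\pm t)$. ∎

The analysis of the ideal $I$ in the next proof follows ideas of Guillemin [10] and Morimoto [12].

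**Theorem 4.11.** *For transitive $\mathcal G$, the principle holds for all smooth partial sections of $\mathcal G_\infty$ if and only if $\mathcal G$ has type (I), (II), (III) or (V).*

*Proof.* Sufficiency is Lemma 4.8. For necessity we may assume $g_q\ne0$. Let $W\ne0$ be the span of the values of the fields in $g_q$. It contains the values of every $g_k$ with $k\ge q$.

*Step 1: every invariant foliation of positive dimension has $W$ in its tangent space.* Otherwise, write its leaves as $z=\text{const}$. Some order $q$ derivative $\Phi$ of a $z$-component is then nonzero on $g_q$. But $\Phi(j^q\varphi)$ is constant on leaves whenever $\varphi$ preserves the foliation. This contradicts Lemma 4.10.

Now fix an invariant foliation of least positive dimension $r$, allowing $r=n$. Let $L_1$ be the corresponding subalgebra, and $P$ its restriction to the leaf $z=0$. Then $P$ is the formal algebra of the transitive analytic pseudo-group induced on that leaf. Its isotropy subalgebra is maximal.

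*Step 2: $P$ is infinite-dimensional.* Suppose not. Then the elements of $L$ vanishing on the leaf have finite codimension. So do those whose $q$-jet vanishes on the leaf, as one sees by taking up to $q$ brackets with a frame of generators.

For $m\ge q$ let $\Psi_m$ list the source point and the derivatives $\partial_z^\alpha\partial_y^\beta\varphi$ with $|\alpha|\le q$ and $|\alpha|+|\beta|\le m$. Left and right composition with foliation-preserving maps act on these data by diffeomorphisms. By transitivity, $\Psi_m$ has constant rank on $\mathcal G_m$ near $\mathbf 1_x$.

These ranks are non-decreasing in $m$, and they are bounded by the finite codimension just found. So for some $m$ we have $\Psi_{m+1}=F\circ\Psi_m$ near $\mathbf 1_x$, with $F$ smooth.

The $y$-derivatives of $\Psi_m(j^\infty\varphi)$ are constants or entries of $\Psi_{m+1}(j^\infty\varphi)$. Hence $\Psi_m(j^\infty\varphi)$ and $\Psi_m(\mathbf 1)$ solve the same ordinary differential equation along any segment in a leaf. This contradicts Lemma 4.10.

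*Step 3: $P$ preserves no complex structure.* Otherwise, every smooth element with $j_x^q\varphi=\mathbf 1_x$ is holomorphic on the leaf, so its Taylor series there converges.

By Step 2 we can choose successively $v_i\in L$, vanishing to order greater than $\max(q,d_{i-1})$, whose restriction to the leaf is nonzero of order $d_i$. The product of the $\exp(c_iv_i)$ converges formally to a point of $\mathcal G_\infty$. On the leaf, its term of degree $d_i$ is $c_i$ times the leading term of the restriction of $v_i$, plus a term depending only on $c_1,\dots,c_{i-1}$. Rapidly growing $c_i$ make the series diverge. This section over the point $x$ does not extend.

So (P1) gives $P'\subset P\subset\widetilde P$. Transport standard coordinates from the leaf $z=0$ to nearby leaves by flows of generators. Every leaf then carries the standard structure, and every element of $L$ has the form
$$f(z)\partial_z+b,\qquad b\in\widetilde P[[z]].$$
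Let $I$ be the ideal defined by $f=0$.

*Step 4: $I\supset P'[[z]]$.* The conditions $f=O(|z|^k)$, $k\ge1$, define open ideals of $L_1$ with intersection $I$. Their images in $P$ are closed ideals of finite codimension, so they contain $P'$. By linear compactness, the image of $I$ contains $P'$.

Let $I^1\subset I$ consist of the elements vanishing on $z=0$, and let $V$ be the space of linear functions of $z$. The $z$-linear terms of $I^1$ form a closed $P'$-submodule $B\subset V\otimes\widetilde P$. Write $B\cap(V\otimes P')=V'\otimes P'$. Since $[P',B]\subset V'\otimes P'$ and $P'$ has zero centralizer in $\widetilde P$, we have $B\subset V'\otimes\widetilde P$.

Suppose $V'\ne V$. Choose $v\in L$ whose value $f(0)$ is nonzero and annihilated by $V'$. Then $\operatorname{ad}v$ preserves $I$ and $I^1$. It induces a continuous derivation of $I/I^1$, and hence of the closed derived algebra $P'$. By (P2) this derivation is $\operatorname{ad}b_0$ for some $b_0\in\widetilde P$. Subtracting an element of $L_1$ from $v$, we arrange that $b_0(0)=0$.

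Now both $v$ and $L_0$ normalize
$$I_0=\{u\in I:\ u|_{z=0}\in P',\ u(x)=0\}.$$
The normalizer of $I_0$ therefore defines an invariant foliation of positive dimension. By Step 1, it contains an element $u$ with $0\ne u(x)\in W$, and $u(x)$ is tangent to the leaf $z=0$. The relation $[u,I_0](x)=0$ says that the linear isotropy algebra of $P'$ annihilates $u(x)$. This is impossible for each of the four algebras $P'$.

Hence $V'=V$. The closure of $[I,I]$ lies in $P'[[z]]$. Since $[P',P']$ is dense in $P'$, induction on $j$ shows that its initial terms of degree $j$ in $z$ fill $S^jV\otimes P'$. So it equals $P'[[z]]$. By analyticity, $\mathfrak g$ contains all leafwise fields of the kind $P'$ near $x$.

*Step 5: conclusion.* Suppose $P'$ consists of all fields or of contact fields, so that $\widetilde P=P'$. Then $f\partial_z+b\in L$ implies $f\partial_z\in L$. If $f$ vanishes to order at least $q$, Step 1 forces $f=0$. So $\mathfrak g$ has the symbols of the model for $k\ge q$, and $\mathcal G$ has type (I) or (V).

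In the remaining cases $P'$ preserves a form $\Omega$ of degree $\ell$, where $\ell=r$ or $\ell=2$. If $r=n$, we have type (II) or (III). Suppose $r<n$, and write $y=(y',y'')$ so that $\Omega$ restricts to the standard volume form on the $y'$-plane $\mathbb R^\ell$. Let $N$ be given by $z^1=|y'|^2$, with all other coordinates zero. Let $\psi$ fix $z$ and $y''$ and send
$$y'\longmapsto y'\,\big(1+\kappa(z^1)|y'|^{-\ell}\big)^{1/\ell}.$$

For $y'\ne0$ this map preserves $\Omega$ on each leaf. Along $N$, every derivative of $\psi-\mathrm{id}$ tends to zero at $x$ faster than any power of $|y'|$. By Step 4, its jets therefore extend to a smooth integral section $N\to\mathcal G_\infty$, equal to $\mathbf 1_x$ at $x$.

An extension $\varphi$ would preserve the leaf $z=(\varepsilon,0)$ for small $\varepsilon>0$ and multiply $\Omega$ there by a constant. Its 1-jet along $N$ shows that this constant is $1$. Yet $\varphi$ maps the sphere of radius $\sqrt\varepsilon$ in the $y'$-plane onto a strictly larger concentric sphere. This contradicts Stokes' theorem for a primitive of $\Omega$. ∎

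## 5. Examples

**Example 5.1 (Biholomorphisms).** On $\mathbb C^m$, the space $g_k^F$ consists of the homogeneous holomorphic fields that are constant along $F+iF$. So a flag is non-characteristic exactly when $e_1,\dots,e_{\min(d,m)}$ are independent over $\mathbb C$. The non-characteristic subspaces are the totally real ones and those with $E+iE=\mathbb C^m$. Corollary 4.3 applies to all analytic submanifolds with such tangent spaces, with no condition on the Levi form. Every subspace is of this kind only when $m=1$, which explains the isolated type (IV).

**Example 5.2 (Contact transformations).** The contact pseudo-group in dimension $n\ge3$ has type (V). It is of infinite type, has reducible linear isotropy and preserves no foliation, so it has none of the types (I)–(IV). Its Maurer–Cartan forms thus determine all smooth partial sections of $\mathcal G_\infty$ up to congruence, although they fail to do so in $\mathcal G_p$ for every large finite $p$.

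**Example 5.3 (Point transformations).** Point transformations act transitively on the space of $(x,u,u_x)$ and preserve the foliation by $u_x$-lines. At the origin, the prolongation of $u^k\partial_x$ has leading term $u^k\partial_x$, which is not tangent to this foliation. By Step 1 of Theorem 4.11, the smooth principle fails even in $\mathcal G_\infty$, and it fails already over curves.
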